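\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\floatname{algorithm}{Protocol}

\newcommand{\FAST}{\mathit{FAST}}
\newcommand{\CUT}{\mathit{CUTOFF}}
\newcommand{\fneg}{\mathit{neg}}
\newcommand{\ferr}{\mathit{err}}

\title{Uniform Population Protocols that Stabilize Fast Need Polynomially Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Uniform Population Protocols that Stabilize Fast}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We determine what \emph{uniform} population protocols with restricted memory can stably compute in polylogarithmic time. As in the characterizations known without a time bound, the state complexity $S(n)$ counts all states that are reachable in populations of size $n$. Czerner, Fischer and Guttenberg showed that $O(\log n)$ states already capture $NSPACE(\log^2 n)$ on unary inputs, and asked which predicates remain computable when time is limited. We prove that, for every state bound $n^{o(1)}$, \emph{they are exactly the cut-off predicates}, that is, the Boolean combinations of conditions of the form ``symbol $\sigma$ occurs at least $c$ times''. Thus $o(\log n)$ bits per agent are no more useful to a fast uniform protocol than a constant number of bits. The threshold is tight: fast uniform majority requires $n^{\Omega(1)}$ states, and $O(n^{\varepsilon})$ states suffice for every $\varepsilon>0$. Protocols that are given $\log n$, by contrast, need only $O(\log n)$ states. Our main tool holds for nonuniform protocols as well: with high probability, every state that $n$ agents produce within time $T\geq\ln n$, while using $s$ states, \emph{can also be produced by $O(sT^3)$ agents}.
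\end{abstract}

\section{Introduction}

The \emph{population protocol} model of Angluin \emph{et al.} \cite{AADFP06} describes anonymous agents that interact in pairs and have no control over their partners. With a constant number of states, such agents stably compute exactly the semilinear predicates \cite{AAER07}. Under a random scheduler many of these, including majority and parity, take linear time \cite{BDS17}. Both limitations have led to models in which the number of states grows with the population size $n$.

One line of work asks what the additional states can compute. It studies \emph{uniform} protocols, in which a single transition function serves all population sizes, and it charges a protocol for every state that $n$ agents can reach. Chatzigiannakis \emph{et al.} \cite{CMNPS11} proved that $o(\log n)$ states still yield only semilinear predicates. Czerner, Fischer and Guttenberg \cite{CFG25} proved that $O(f(n))$ states, for reasonable $f$ between $\log n$ and $n^{1-\varepsilon}$, yield exactly the predicates whose unary encoding is in $NSPACE(f(n)\log n)$. They left open the characterization of the predicates computable in polylogarithmic time with logarithmically or polylogarithmically many states, and conjectured that fast protocols can be modelled well by randomized space-bounded Turing machines.

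A second line of work suggests that this class should be large. Majority can be computed in $O(\log n)$ time with $O(\log n)$ states \cite{DEGSSU21}. Very recently, G\k{a}sieniec, Grodzicki and Stachowiak \cite{GGS26} simulated general word-RAM programs of polylogarithmic running time with polylogarithmic time and states. These protocols have an estimate of $\log n$ built in. The usual way to remove such advice is to let the agents compute the estimate, but the state bounds obtained in this way hold only with high probability.

In this work we solve the problem of \cite{CFG25} for uniform protocols, and the class turns out to be very small. With $n^{o(1)}$ states, a fast uniform protocol can count each input symbol up to a constant and can do nothing more. The reason is that agents may use a large memory only after they have made certain that the population is large. We show that $s$ states and time $T$ can certify the presence of only $O(sT^3)$ agents. In a fast execution, therefore, most of the permitted memory is never available.

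\subsection{Other Previous Work}

The gap theorem of \cite{CMNPS11} rests on the observation that each of $s$ producible states can be produced by about $2^s$ agents. If this is less than half of the population, then a larger population can never create a new state. Theorem \ref{the:small} replaces $2^s$ by $O(sT^3)$ for time-bounded executions, and Corollary \ref{cor:confine} uses their closure argument.

Time lower bounds for stable computation go back to Chen \emph{et al.} \cite{CCDS17} and Doty and Soloveichik \cite{DS18}, who introduced bottleneck-free executions and the ordering of transitions that we adapt in Lemma \ref{lem:drain}. Belleville \emph{et al.} \cite{BDS17} obtained linear lower bounds for constant-state protocols whose predicate is not eventually constant. For monotone families of protocols, fast majority needs $\Omega(\log\log n)$ states \cite{AAEGR17}, and $\Omega(\log n)$ states under the further assumption of output dominance \cite{AAG18}. None of these bounds applies to protocols with more than logarithmically many states.

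Fast uniform protocols whose state bounds hold with high probability are known for majority \cite{BEFKKR21,DEGSSU21} and for size estimation \cite{BKR19,DE19}. Doty \emph{et al.} \cite{DEGSSU21} ask for a uniform majority protocol with $O(\log n)$ time and states. Our results rule this out when all reachable states are counted. They do not address the reading in which the state bound may fail with small probability. They also concern \emph{stabilization} only; \emph{convergence} can be fast with far fewer states \cite{KU18}.

\section{Our Results - Roadmap}

Section \ref{sec:model} presents the model. Section \ref{sec:pred} defines the class $\FAST(f)$ of predicates computable in polylogarithmic time with $O(f(n))$ states, and the class $\CUT$. In Section \ref{sec:first} we show by standard tools that $\CUT\subseteq\FAST(1)$. In Section \ref{sec:small} we prove that whatever a large population produces quickly can be produced by a small one (Theorem \ref{the:small}). This confines fast executions to very few states, and it also gives an almost linear state lower bound for fast irrevocable leader election (Corollary \ref{cor:term}). In Section \ref{sec:explore} we show that the input of a confined execution can be halved and perturbed without changing the answer. This leads to a time-space trade-off (Theorem \ref{the:trade}) and to the exact characterization $\FAST(f)=\CUT$ for $f(n)=n^{o(1)}$ (Theorem \ref{the:exact}). Section \ref{sec:threshold} uses majority to show that the threshold is tight (Theorem \ref{the:threshold}). Section \ref{sec:conc} lists some open questions.

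\section{The Model}\label{sec:model}

We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\begin{definition}
A \emph{(uniform) protocol} is a tuple $(Q,\Sigma,\delta,\mathit{out})$, where
\begin{enumerate}
\item $Q$ is a countable set of \emph{states},
\item $\Sigma\subseteq Q$ is a finite set of \emph{input states},
\item $\delta$ assigns to each pair in $Q^2$ a probability distribution on $Q^2$, and
\item $\mathit{out}:Q\to\{0,1\}$ is the \emph{output function}.
\end{enumerate}
\end{definition}

Our negative results assume nothing more about $\delta$. The protocols that we construct are deterministic, and their transition and output functions are computable in linear space, as required in \cite{CFG25}.

A \emph{transition} is a rule $p,q\to p',q'$ to which $\delta$ gives positive probability. We call $p,q$ its \emph{reactants} and $p',q'$ its \emph{products}. A \emph{configuration} is a finite multiset $C$ of states. We write $C(q)$ for the number of agents in state $q$, and $C(\Delta)$ for the number in a set $\Delta$ of states. An \emph{input} is a configuration of at least two agents, all in states of $\Sigma$. We write $C\to^* C'$, and say that $C'$ is \emph{reachable} from $C$, if some sequence of transitions leads from $C$ to $C'$. For a transition or a multiset of transitions $z$, the vector $\partial z$ is its net effect on the counts.

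\begin{definition}
Let $Q_m$ be the set of states that occur in configurations reachable from inputs of size $m$. The \emph{state complexity} is $S(m)=|Q_m|$, and it is required to be finite.
\end{definition}

This is the measure of \cite{CFG25}. Note that $\Sigma\subseteq Q_m\subseteq Q_{m+1}$, since an additional agent may stay idle. Agents whose tapes are bounded by $o(\log n)$ cells, in the sense of \cite{CMNPS11}, have $S(n)=n^{o(1)}$.

In each \emph{step} the scheduler selects an ordered pair of distinct agents, the \emph{initiator} and the \emph{responder}, uniformly at random, and $\delta$ is applied to them. One unit of \emph{time} consists of $n$ steps. Given the unordered pairs, the assignments of the two roles in different steps are independent fair coins.

We use Azuma's inequality and Chernoff bounds. In particular, if each of $N$ events has probability at most $p$ given the past, then for $k\geq 6Np$ at least $k$ of them occur with probability at most $2^{-k}$. We also use the \emph{epidemic bound} \cite{AAE08}: there is a constant $c_0$ such that, with probability $1-O(n^{-10})$, information that is passed on in every interaction travels from every agent to every other agent within a given window of time $c_0\ln n$.

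A \emph{chain} of length $d$ is a sequence of steps $t_1<\dots<t_d$ in which each step shares an agent with the next.

\begin{lemma}\label{lem:chain}
Let $T\geq\ln n$ be an integer. A given window of $nT$ steps contains a chain of length $22T$ with probability at most $n^{-14}$.
\end{lemma}
\begin{proof}
Let $d=22T$. Any $d$ fixed steps form a chain with probability at most $(4/n)^{d-1}$. The union bound gives $(enT/d)^d(4/n)^{d-1}\leq n2^{-d}\leq n^{-14}$.
\qed
\end{proof}

\section{Stable Computation in Restricted Time}\label{sec:pred}

A configuration is \emph{$b$-stable} if all agents output $b$ in every configuration reachable from it, and \emph{stable} if it is $b$-stable for some $b$. A protocol \emph{stably computes} a predicate $\varphi$ if, for every input $x$ and every $C$ reachable from $x$, some $\varphi(x)$-stable configuration is reachable from $C$. The \emph{stabilization time} is the time at which the first stable configuration is reached.

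\begin{remark}\label{rem:sub}
If $C$ is $b$-stable and $C'\leq C$, then $C'$ is $b$-stable. Moreover, if a protocol stably computes $\varphi$ and an input $x$ can reach a $b$-stable configuration, then $\varphi(x)=b$.
\end{remark}

\begin{definition}
Let $\FAST(f)$ be the class of predicates stably computed by a protocol with $S(n)=O(f(n))$ whose expected stabilization time is $(\log n)^{O(1)}$ on all inputs of size $n$.
\end{definition}

\begin{definition}
A predicate $\varphi$ has \emph{cut-off} $c\geq 2$ if $\varphi(x)=\varphi(\min(x,c))$ for all inputs $x$, where the minimum is taken in each coordinate. Let $\CUT$ be the class of predicates that have a cut-off.
\end{definition}

Our results do not depend on the choice of expected time. The lower bounds need only stabilization with probability $1/2$, and the protocols are fast both in expectation and with high probability.

\section{A First Inclusion for $\FAST$}\label{sec:first}

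Let $\varphi$ have cut-off $c$. For each $\sigma\in\Sigma$ we run a separate copy of the following constant-state protocol. Call the agents with input $\sigma$ \emph{marked}, and let $J$ be their number. Every agent keeps a nondecreasing estimate of $\min(J,c)$ and outputs the value of $\varphi$ on its vector of estimates (or $0$, if this vector is not an input). The estimate is the largest lower bound on $J$, capped at $c$, obtained from two sources.

\begin{description}
\item[Tokens.] Each marked agent starts with a token of value $1$. Two tokens that meet merge, and their values are added and capped at $c$. The largest value is spread by epidemic.
\item[Slots.] Each marked agent has write-once slots $0,\dots,c$. A slot can hold a \emph{label} in $\{0,1\}^h$, where $2^h\geq c^2$. For each slot number, the set of labels written there by any agent is spread by epidemic. Its size is a lower bound on $J$.
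\end{description}

An agent \emph{draws} a label by recording its roles in its next $h$ interactions. Slot $0$ receives a label drawn at the start. The other slots are filled with the help of a phase clock \cite{AAE08,GS18} driven by the marked agents.

Each agent has a \emph{phase}, initially $0$. In an interaction both agents adopt the larger phase, and a marked agent then adds $1$ unless its old phase was strictly the larger. A \emph{round} consists of $m$ consecutive phases, for a large constant $m$. In each round the marked agents draw new labels, and the set of these labels is spread among the agents of that round. A marked agent that leaves a round having heard of $k$ labels writes its own label, if complete, into every empty slot among $1,\dots,\min(k,c)$. Phases are stored modulo $5m$ and compared cyclically.

\begin{theorem}\label{the:first}
$\CUT\subseteq\FAST(1)$.
\end{theorem}
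\begin{proof}
Both lower bounds are valid in every execution, so a configuration is stable once all estimates are exact. The tokens alone achieve this from any reachable configuration in expected time $O(n^2)$. It suffices to show that the slots achieve it in polylogarithmic time with probability $1-O(n^{-5})$. We may assume $J\geq1$.

Condition on the unordered pairs. Labels drawn by two agents agree with probability at most $2^{-h}$. Indeed, in each position the two bits either come from the same step, and differ, or the later one is a fresh coin. So any $c$ or fewer agents draw distinct labels with probability at least $1/2$. If $J>\ln^2n$, then at least $J/(h+1)$ marked agents draw their first labels in disjoint sets of steps. Hence slot $0$ receives $c$ distinct labels with probability $1-2^{-\Omega(J)}$.

Now let $J\leq\ln^2n$, and regard the phases as integers. Suppose that phase $p\geq1$ has just appeared. Until phase $p+1$ appears, every agent of phase $p$ is marked or has since been reached by an epidemic started from the marked agents. During the next $(n\ln n)/10$ steps the expected number of such agents is at most $Jn^{1/5}$. Phase $p+1$ requires a marked agent to meet one of them. So, given the past, it appears during these steps with probability $O(J^2n^{-4/5}\ln n)\leq n^{-1/2}$. On the other hand, it appears within two epidemic windows.

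Measure each round from its first entry to the first entry into the next round. With probability $1-O(n^{-5})$, each of the first $\lceil\ln^2n\rceil$ rounds takes time at least $(m-13)(\ln n)/10$ and at most $O(\ln n)$. For large $m$ this leaves room for $h+2$ epidemic windows, in which all agents enter the round, the labels are drawn, and everyone hears of all of them. Phases then differ by less than $2m$, so storing them modulo $5m$ changes nothing.

These events depend only on the unordered pairs. Given them, each round independently produces at least $k=\min(J,c)$ distinct labels with probability at least $1/2$. After the first such round every marked agent writes its label into slot $k$, which was empty until then. One more epidemic makes all estimates exact.
\qed
\end{proof}

\section{Producing States in Small Populations}\label{sec:small}

In this section we prove that states that appear quickly can be produced by few agents. By linear programming duality, the only obstacle would be a quantity that interactions cannot create and that a few agents hold in large amounts. We first show that random interactions concentrate such a quantity slowly.

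\subsection{Concentration of Load}

Suppose that each agent has a nonnegative real \emph{load}, initially at most $1$. In each step the two participants receive new nonnegative loads whose sum is at most the sum of their old loads. The new loads may depend on the whole history.

\begin{lemma}\label{lem:load}
Let $s,T,K\geq1$ be integers. With probability at least $1-e^{-K}$, after $nT$ steps every set of at most $s$ agents has total load at most $18T(3K+s\ln n)$.
\end{lemma}
\begin{proof}
The total load is at most $n$, so we may assume $n\geq9TK$. Put
\[
\eta=\frac{9TK}{n},\qquad \lambda=\frac1{18T},\qquad
\psi(a)=\ln\bigl(1-\eta+\eta e^{\lambda a}\bigr).
\]
The function $\psi$ is increasing and convex, and $\psi(0)=0$. So if loads $a,b$ are replaced by $a',b'$, then $\psi(a')+\psi(b')\leq\psi(a+b)$. Writing $u=e^{\lambda a}-1$ and $v=e^{\lambda b}-1$, we have
\begin{align*}
e^{\psi(a+b)-\psi(a)-\psi(b)}
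&=\frac{1+\eta u+\eta v+\eta uv}{(1+\eta u)(1+\eta v)}\\
&\leq 1+\frac1\eta\cdot\frac{\eta u}{1+\eta u}\cdot\frac{\eta v}{1+\eta v}
\leq 1+\frac{\psi(a)\psi(b)}{\eta},
\end{align*}
because $y/(1+y)\leq\ln(1+y)$.

Let $\Psi_t$ be the sum of $\psi$ over all loads after $t$ steps. For a random pair of distinct agents, the mean of $\psi(a)\psi(b)$ is at most $(\Psi_t/n)^2$. Hence, as long as $\Psi_t<3K$, one step multiplies $e^{\Psi_t}$ in expectation by at most
\[
1+\frac{9K^2}{\eta n^2}=1+\frac{K}{nT}.
\]
Also $\Psi_0\leq n\eta(e^\lambda-1)\leq2n\eta\lambda=K$. Stop the process when $\Psi_t\geq3K$ or $t=nT$. The stopped value of $e^{\Psi_t}$ has expectation at most $e^{2K}$, so $\Psi_t$ reaches $3K$ with probability at most $e^{-K}$.

Finally, $\psi(a)\geq\lambda a+\ln\eta\geq\lambda a-\ln n$. If $\Psi_{nT}<3K$, then any $s$ or fewer agents have total load at most $(3K+s\ln n)/\lambda$.
\qed
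\end{proof}

\subsection{From Weights to Executions}

Fix a set $R\supseteq\Sigma$ of $s$ states, an input of size $n$, and an integer $T\geq\ln n$. The \emph{stopped execution} ends with the first step that creates a state outside $R$, or with step $nT$, whichever comes first.

Give each agent a \emph{depth}, initially $0$. When agents of depths $i$ and $j$ interact, both get depth $\max(i,j)+1$. A \emph{place} is a pair $(q,d)$ with $q\in R$ and $0\leq d<22T$, where $q\in\Sigma$ if $d=0$. There are at most $22sT$ places. Let $W$ be a set of places that contains all places of depth $0$. A \emph{move of $W$} is a rule
\[
(p,i),(q,j)\to(p',d),(q',d),\qquad d=\max(i,j)+1,
\]
in which $p,q\to p',q'$ is a transition and all four places are in $W$.

\begin{definition}
A \emph{weighting} of $W$ is a function $w:W\to\mathbb R_{\geq0}$ that is at most $1$ on places of depth $0$, and such that no move of $W$ increases the total weight. The set $W$ is \emph{light} if, for every weighting and every $d$, the places of depth $d$ have total weight at most $1100sT^2$. Otherwise it is \emph{heavy}.
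\end{definition}

Let $\kappa=2\cdot10^5$.

\begin{lemma}\label{lem:light}
If $W$ is light, then some input of size at most $\kappa sT^3$ can reach a configuration with at least two agents in state $q$ for every $(q,d)\in W$.
\end{lemma}
\begin{proof}
Let $M$ be the matrix whose rows are the places of $W$ and whose columns are the net effects of the moves of $W$. Each column has $\ell_1$-norm at most $4$. Consider the linear program
\[
\text{minimize }\sum_v u_v\quad\text{subject to}\quad u+Mz\geq6\cdot\mathbf 1,\quad u\geq0,\quad z\geq0,
\]
where $u$ is supported on the places of depth $0$. Its dual maximizes $6\sum_v w(v)$ over all weightings $w$. The dual is feasible and has value at most $6\cdot22T\cdot1100sT^2$. So the primal has a solution $(u,z)$ of at most this value, and the entries of $\lceil u\rceil$ sum to at most $145200sT^3+s\leq\kappa sT^3$.

We round $z$ by the method of Beck and Fiala \cite{BF81}. Call a coordinate $e$ \emph{floating} if $z_e$ is not an integer. Call a row $v$ \emph{crowded} if the sum of $|M_{ve}|$ over the floating $e$ exceeds $4$. As long as floating coordinates exist, they outnumber the crowded rows. We can therefore move the floating coordinates along a line, keeping the crowded rows of $Mz$ fixed, until one of them becomes an integer. Repeat until $z$ is integral. Every coordinate stays between the floor and the ceiling of its original value. A row of $Mz$ changes only after it has ceased to be crowded, and then by at most $4$ in total. We obtain an integer vector $z\geq0$ with $\lceil u\rceil+Mz\geq2\cdot\mathbf 1$.

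As usual for acyclic Petri nets \cite{Mu89}, such a vector can be executed. Start from $\lceil u\rceil$ and apply each move $e$ exactly $z_e$ times, in order of increasing depth of the products. All moves that produce a given place precede all moves that consume it. Since the final counts are nonnegative, every move is enabled when its turn comes. At the end every place of $W$ holds at least two agents, and it remains to erase the depths.
\qed
\end{proof}

Let $W^*$ consist of the places of depth $0$ and of all pairs (state, depth) that are occupied before the last step of the stopped execution.

\begin{lemma}\label{lem:heavy}
If $W$ is heavy, then $\Pr[W^*=W]\leq e^{-20sT}$.
\end{lemma}
\begin{proof}
Fix a weighting $w$ and a depth $d$ that show that $W$ is heavy. Necessarily $d\geq1$. This choice depends only on $W$ and not on the execution. Give each agent the weight of its initial place as its load, and update the loads as follows.
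\begin{itemize}
\item If this step or an earlier one takes some agent outside $W$, change nothing.
\item Otherwise, if both participants had depth less than $d$, give each the weight of its new place.
\item Otherwise, a participant that had depth less than $d$ gets load $0$, and a participant that had depth at least $d$ keeps its load.
\end{itemize}
As long as the execution stays in $W$, the load of an agent of depth at most $d$ is the weight of its place. So no step increases the sum of the two loads, and Lemma \ref{lem:load} applies.

An agent occupies at most one place of depth $d$, and afterwards it keeps the weight of that place forever. If $W^*=W$, then all places of depth $d$ in $W$ have been occupied. After $nT$ steps, some set of at most $s$ agents therefore has total load greater than $1100sT^2$. But for $K=20sT$ we have $18T(3K+s\ln n)\leq1098sT^2$.
\qed
\end{proof}

The two lemmata now give the main result of this section.

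\begin{theorem}[Small Population Theorem]\label{the:small}
Let $R\supseteq\Sigma$ be a set of $s$ states and let $T\geq\ln n$ be an integer. For every input of size $n$, with probability at least $1-1/n$, all states of the stopped execution, including those created in its last step, belong to $Q_{\kappa sT^3}$.
\end{theorem}
\begin{proof}
An agent of depth $d$ is at the end of a chain of length $d$. By Lemma \ref{lem:chain}, $W^*$ is thus a set of places, except with probability $n^{-14}$. By Lemma \ref{lem:heavy}, it is a heavy set with probability at most $2^{22sT}e^{-20sT}\leq n^{-4}$. If it is light, then by Lemma \ref{lem:light} an input of size at most $\kappa sT^3$ can reach a configuration with two agents in every state seen before the last step. The transition of the last step is enabled in that configuration.
\qed
\end{proof}

\begin{corollary}\label{cor:confine}
Let $T\geq\ln n$ be an integer and suppose that $\kappa S(m)T^3\leq m$. For every input of size $n$, with probability at least $1-1/n$, the first $nT$ steps use only states of $Q_m$.
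\end{corollary}
\begin{proof}
Apply Theorem \ref{the:small} with $R=Q_m$. The first state outside $Q_m$ would belong to $Q_{\kappa S(m)T^3}\subseteq Q_m$.
\qed
\end{proof}

Theorem \ref{the:small} also applies to a protocol designed for a single population size. Doty and Eftekhari \cite{DE19} showed that uniform protocols cannot delay a termination signal. The next corollary shows that, if errors are forbidden, fast termination remains expensive even when $n$ is known.

\begin{corollary}\label{cor:term}
Consider a protocol with $s$ states, possibly depending on $n$, and a single input state. Call some of the states \emph{elected}. Suppose that no execution on $n$ agents ever has two elected agents, and that some agent is elected within an integer time $T\geq\ln n$ with probability greater than $1/n$. Then $sT^3>n/(2\kappa)$.
\end{corollary}
\begin{proof}
By Theorem \ref{the:small} with $R=Q$, a group of $\kappa sT^3$ agents can elect one of its members. So the population cannot contain two disjoint such groups.
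\qed
\end{proof}

\section{Exploring $\FAST(f)$}\label{sec:explore}

Throughout this section the protocol stably computes a predicate $\varphi$.

\subsection{Regular Executions}

Call a pair of integers $(n,T)$ \emph{admissible} if $n$ exceeds a sufficiently large absolute constant and, with $s=S(T^4)$,
\begin{equation}\label{eq:adm}
T\geq\ln^2n\qquad\text{and}\qquad s^2\ln T\leq\frac{\ln n}{224}.
\end{equation}
Then $s^4\leq T\leq n^{1/224}$ and $\kappa s\leq T$. Let $R=Q_{T^4}$. There are at most $s^4$ transitions among the states of $R$.

\begin{definition}
An execution $x=C_0,C_1,\dots,C_{nT}=y$ on $n$ agents is \emph{regular} if the following hold, where counts are taken just before each step.
\begin{description}
\item[(R1)] All its states are in $R$, and $y$ is stable.
\item[(R2)] For every $q\in R$ and every integer $a\geq1$, at most $12aT$ steps have $q$ as a reactant while the count of $q$ is at most $a$.
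\item[(R3)] In no step are both reactants states of $R$ with count at most $n^{1/4}$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:regular}
Let $(n,T)$ be admissible. If an input $x$ of size $n$ stabilizes within time $T$ with probability at least $1/2$, then there is a regular execution from $x$.
\end{lemma}
\begin{proof}
Since $\kappa sT^3\leq T^4$, Corollary \ref{cor:confine} shows that (R1) holds with probability at least $1/2-1/n$. For fixed $q$ and $a$, a step is counted in (R2) with conditional probability at most $2a/n$. So (R2) fails with probability at most $s\sum_{a\geq1}2^{-12aT}=o(1)$. A step violates (R3) with probability at most $(sn^{1/4}/n)^2$, so (R3) fails with probability at most $s^2T/\sqrt n=o(1)$.
\qed
\end{proof}

Put $\beta=T^2$ and $G=\beta^{2s+2}$. An integer $\tau\geq1$ is a \emph{gap} of a regular execution if $\tau G\leq n^{1/4}$ and the interval $(\tau,\tau G]$ contains none of the $3s$ numbers
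\[
x(q),\qquad y(q),\qquad \max_t C_t(q)\qquad (q\in R).
\]

\begin{remark}\label{rem:gap}
Any two regular executions with the same $T$ have a common gap. Indeed, one of the $6s+1$ intervals $(G^i,G^{i+1}]$, $0\leq i\leq6s$, avoids all $6s$ numbers. By (\ref{eq:adm}), $G^{6s+1}\leq T^{56s^2}\leq n^{1/4}$ for both population sizes.
\end{remark}

\subsection{Halving the Input}

Fix a regular execution from $x$ to $y$ and a gap $\tau$. Let $\Theta=\tau G$, and define
\[
I=\{q: x(q)>\Theta\},\quad H=\{q:y(q)>\Theta\},\quad L=\{q:\max_tC_t(q)>\Theta\}.
\]
These are the states that are abundant at the start, at the end, and at some time. The set $I$ is nonempty, because $n/s>n^{1/4}$. Call an input $x^*$ a \emph{half} of $x$ if
\[
|x^*(q)-x(q)/2|\leq1\ \text{ for }q\in I,\qquad x^*(q)=x(q)\ \text{ for }q\notin I.
\]
We will show that every half can reach a configuration $y^*\leq y$. It matters that no count exceeds its value in $y$, since additional agents might unlock states outside $R$, about which we know nothing.

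Set
\[
a_j=\tau\beta^{s+1-j}\quad(0\leq j\leq s),\qquad K=4s^4,\qquad F=3^sa_0 .
\]
Then $K\leq a_s/2$ and $\Theta=a_0\beta^{s+1}\geq16s^4F$. The first lemma builds up a stock of every state of $L$, and finishes all work on the other states, in few steps.

\begin{lemma}\label{lem:stock}
The steps of the execution can be divided into \emph{kept} and \emph{skipped} steps so that:
\begin{enumerate}
\item at most $a_0/5$ steps are kept, and skipped steps involve only states of $L$;
\item from any half $x^*$, the kept steps can be executed in their original order, and they lead to a configuration $D_1$ with $D_1\geq K$ on $L$ and $D_1=y$ outside $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We scan the execution, maintaining a set of \emph{stocked} states, initially $I$, and a counter $j$, initially $1$. At each configuration $C_t$, as long as some unstocked state has count at least $a_j$, we stock one such state and increase $j$. A step is kept if one of its four states is unstocked when the step occurs.

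Since $I\neq\emptyset$, the counter never exceeds $s$. States outside $L$ have count at most $\tau<a_s$ and are never stocked. States in $L$ exceed $\Theta>a_1$ at some time and are all stocked.

Consider the steps that occur while the counter equals $j$, and let $U$ be the set of unstocked states in this period. Before each of these steps, every state of $U$ has count less than $a_j$. By (R2), at most $12sTa_j$ of them have a reactant in $U$, and each of those lowers the number of agents in $U$ by at most $2$. Every other kept step raises this number, which ends at no more than $sa_j+2$. So the period contains at most
\[
36sTa_j+sa_j+2\leq40sTa_j\leq a_{j-1}/10
\]
kept steps. Summing over the periods, at most $a_j/5$ steps are kept while the counter exceeds $j$. The case $j=0$ gives the first claim.

Now execute the kept steps from $x^*$. An unstocked state has the same count as in the original execution, since it starts with the same count and no step involving it has been skipped. A state that is stocked at counter value $j$ has at least $a_j$ agents at that moment. The same holds for the states of $I$ with $j=0$, because $\Theta/2-1\geq a_0$. Afterwards such a state loses at most $2a_j/5$ agents, so it always retains at least $a_j/2\geq K$. Hence every kept step is enabled, and $D_1$ is as claimed.
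\qed
\end{proof}

The next lemma is a variant of the transition ordering lemmata of \cite{AAG18,CCDS17,DS18}.

\begin{lemma}\label{lem:drain}
There are an ordering $q_1,\dots,q_k$ of $L\setminus H$ and transitions $\alpha_1,\dots,\alpha_k$ such that, for each $i$:
\begin{enumerate}
\item one reactant of $\alpha_i$ is $q_i$, and its other three states are in $H\cup\{q_1,\dots,q_{i-1}\}$;
\item at least $8F$ skipped steps use $\alpha_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $q_1,\dots,q_{i-1}$ have been chosen, and that the set $\Delta$ of the remaining states of $L\setminus H$ is nonempty. The number of agents in $\Delta$ exceeds $\Theta$ at some time and is at most $s\tau$ at the end. Let $t$ be the last index with $C_t(\Delta)>\Theta$. Then $C_{t+1}(\Delta)\geq\Theta-1$.

From $C_{t+1}$ on, all states of $\Delta$ have count at most $\Theta\leq n^{1/4}$. By (R3), no later step has both reactants in $\Delta$. A later step that lowers the number of agents in $\Delta$ therefore lowers it by exactly $1$, and has one reactant and no product in $\Delta$. There are at least $\Theta-1-s\tau$ such steps, and at most $a_0/5$ of them are kept. So at least $\Theta/2$ are skipped, and some transition accounts for at least $\Theta/(2s^4)\geq8F$ of these. Take it as $\alpha_i$, and take its reactant in $\Delta$ as $q_i$. Its other states lie in $L\setminus\Delta$.
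\qed
\end{proof}

\begin{lemma}[Halving Lemma]\label{lem:half}
Every half $x^*$ of $x$ satisfies $\varphi(x^*)=\varphi(x)$.
\end{lemma}
\begin{proof}
By Remark \ref{rem:sub} it suffices to find $y^*\leq y$ with $x^*\to^*y^*$. We define $y^*$, construct a well-stocked configuration $D_2$ with $D_2\to^*y^*$, and then connect $D_1$ to $D_2$.

\smallskip\noindent\emph{The target.} Let $z_1$ and $z_0$ be the multisets of transitions of the kept and the skipped steps. Thus $y=x+\partial z_1+\partial z_0$ and $D_1=x^*+\partial z_1$. The integer vector $v=D_1+\partial\lfloor z_0/2\rfloor$ equals $y$ outside $L$, and
\[
v-y/2=(x^*-x/2)+\partial z_1/2-\partial\bigl(z_0/2-\lfloor z_0/2\rfloor\bigr).
\]
Each coordinate of the right-hand side has absolute value at most $\tau+a_0/5+s^4\leq a_0/2$. In particular $|v(q_i)|\leq a_0$, since $y(q_i)\leq\tau$.

We have $\partial\alpha_i(q_i)=-1$, and $\partial\alpha_j(q_i)=0$ for $j<i$. For $i=k,\dots,1$ define
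\[
\gamma_i=v(q_i)+\sum_{j>i}\gamma_j\,\partial\alpha_j(q_i),
\qquad\text{and let}\qquad y^*=v+\sum_i\gamma_i\,\partial\alpha_i .
\]
Then $y^*$ vanishes on $L\setminus H$ and equals $y$ outside $L$. From $|\gamma_i|\leq a_0+2\sum_{j>i}|\gamma_j|$ we get $|\gamma_i|\leq3^{k-i}a_0$. So for $q\in H$,
\[
|y^*(q)-y(q)/2|\leq a_0/2+(3^k-1)a_0\leq F.
\]
As $y(q)>\Theta\geq16F$, this gives $7F\leq y^*(q)\leq y(q)$. Hence $y^*$ is a configuration and $y^*\leq y$.

\smallskip\noindent\emph{The last segment.} Let $b_i=3^{k-i}K$. Starting from $y^*$, undo $\alpha_1$ exactly $b_1$ times, then undo $\alpha_2$ exactly $b_2$ times, and so on. Undoing $\alpha_i$ removes two agents from $H\cup\{q_1,\dots,q_{i-1}\}$ and adds its reactants, one of which is $q_i$. From the end of its own block on, $q_i$ has count at least $b_i-2\sum_{j>i}b_j=K$. Each state of $H$ always has count at least $7F-3^kK\geq K$. So every undoing is possible. We arrive at a configuration
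\[
D_2=y^*-\sum_ib_i\,\partial\alpha_i
\]
with $D_2\geq K$ on $L$ and $D_2\to^*y^*$.

\smallskip\noindent\emph{The middle segment.} We have $D_2=D_1+\partial z_2$, where
\[
z_2=\lfloor z_0/2\rfloor+\sum_i(\gamma_i-b_i)\,\alpha_i .
\]
The $\alpha_i$ are distinct, each occurs at least $4F$ times in $\lfloor z_0/2\rfloor$, and $|\gamma_i|+b_i\leq2F$. So $z_2$ is a multiset of transitions, and it involves only states of $L$.

Give the $r$-th copy of each transition $\alpha$ the time stamp $r/z_2(\alpha)$, and sort all copies by their stamps. A prefix that ends with stamp $\theta$ contains between $\theta z_2(\alpha)-1$ and $\theta z_2(\alpha)$ copies of each $\alpha$. After this prefix, every count is within $2s^4$ of its value in $(1-\theta)D_1+\theta D_2$. Every state of $L$ then has at least $K-2s^4\geq2$ agents, so the next transition is enabled. Therefore $x^*\to^*D_1\to^*D_2\to^*y^*$.
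\qed
\end{proof}

\subsection{An Exact Characterization}

\begin{theorem}[Time-Space Trade-off]\label{the:trade}
Let a protocol stably compute $\varphi$, and let $T(n)\geq\ln^2n$ be integer-valued. Suppose that, for all large $n$, every input of size $n$ stabilizes within time $T(n)$ with probability at least $1/2$, and
\[
S\bigl(T(n)^4\bigr)^2\,\ln T(n)\leq\frac{\ln n}{250}.
\]
Then $\varphi$ has a cut-off.
\end{theorem}
\begin{proof}
Let $c$ be a sufficiently large constant, and write $x+\sigma$ for $x$ with one more agent in state $\sigma\in\Sigma$. It suffices to show that $\varphi(x)=\varphi(x+\sigma)$ whenever $x(\sigma)\geq c$. Take a counterexample $(x,\sigma)$ in which the size $n\geq c$ of $x$ is as small as possible.

Let $T=\max(T(n),T(n+1))$. Since $\ln(n+1)/250\leq(\ln n)/224$, both $(n,T)$ and $(n+1,T)$ are admissible. By Lemma \ref{lem:regular} and Remark \ref{rem:gap}, there are regular executions from $x$ and from $x+\sigma$ with a common gap $\tau$. The numbers $x(\sigma)$ and $x(\sigma)+1$ lie on the same side of $(\tau,\tau G]$, so both executions have the same set $I$. Let $x^*$ equal $\lceil x/2\rceil$ on $I$ and $x$ elsewhere.

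If $\sigma\in I$, then $x^*$ is a half of both inputs. Lemma \ref{lem:half} gives $\varphi(x)=\varphi(x^*)=\varphi(x+\sigma)$, a contradiction. If $\sigma\notin I$, then $x^*$ is a half of $x$ and $x^*+\sigma$ is a half of $x+\sigma$. So $\varphi(x^*)\neq\varphi(x^*+\sigma)$, while $x^*(\sigma)=x(\sigma)\geq c$. As $I\neq\emptyset$, this is a smaller counterexample.
\qed
\end{proof}

\begin{theorem}\label{the:exact}
If $1\leq f(n)\leq n^{o(1)}$, then $\FAST(f)=\CUT$.
\end{theorem}
\begin{proof}
One inclusion is Theorem \ref{the:first}. For the other, by Markov's inequality a protocol with polylogarithmic expected time meets the first hypothesis of Theorem \ref{the:trade} with $T(n)=\lceil\ln^kn\rceil$, for some constant $k\geq2$. It meets the second because $S(T(n)^4)=(\ln n)^{o(1)}$.
\qed
\end{proof}

In particular, $\FAST(f)$ does not contain parity, whose unary encoding is a regular language. So the conjectured correspondence with randomized space-bounded machines \cite{CFG25} fails for uniform protocols. Likewise, the word length cannot be removed from the transition function of the simulation in \cite{GGS26} while keeping it fast and keeping a polylogarithmic bound on all reachable states. For such state bounds the trade-off excludes much more than polylogarithmic time.

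\begin{corollary}
If a protocol with $S(n)=O(\log^kn)$ stably computes a predicate without a cut-off, then its worst-case expected stabilization time is $\exp(\Omega((\ln n)^{1/(2k+1)}))$ for infinitely many $n$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{the:trade} with $T(n)=\lceil\exp(\gamma(\ln n)^{1/(2k+1)})\rceil$ for a small constant $\gamma>0$.
\qed
\end{proof}

\section{A Threshold for Fast Uniform Computation}\label{sec:threshold}

We now show that the range of Theorem \ref{the:exact} cannot be extended to any polynomial bound. The \emph{majority predicate} has input states $A$ and $B$, and is true if $x(A)\geq x(B)$. It has no cut-off.

\subsection{A Lower Bound for Majority}

\begin{theorem}\label{the:majlow}
Every protocol that stably computes majority in polylogarithmic expected time has $S(m)\geq m^{\Omega(1)}$ for all large $m$.
\end{theorem}
\begin{proof}
Choose $T(n)=\lceil\ln^kn\rceil$ as in the proof of Theorem \ref{the:exact}. Suppose that $n$ is large and $(n,T(n))$ is admissible. Take a regular execution and a gap for the input with $x(A)=\lceil n/2\rceil$ and $x(B)=\lfloor n/2\rfloor$. Here $I=\{A,B\}$. The half with $x^*(A)=\lceil x(A)/2\rceil-1$ and $x^*(B)=\lfloor x(B)/2\rfloor+1$ has $x^*(A)<x^*(B)$, contrary to Lemma \ref{lem:half}.

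So (\ref{eq:adm}) fails, and $S(T(n)^4)\geq(\ln n)^{1/3}$ for all large $n$. The claim follows because $T(n)$ takes every large integer value and $S$ is nondecreasing.
\qed
\end{proof}

\subsection{A Protocol with $O(n^\varepsilon)$ States}

The protocol combines known components. It estimates $\log n$ by a maximum of geometric variables \cite{AAEGR17}, and restarts when the estimate grows. It alternates averaging with doubling and falls back on a slow protocol upon an error, as in \cite{AAG18,BEFKKR21}. To make the state bound hold in every execution, we let the estimate grow only as far as a certified lower bound on $n$ permits. The certificate comes from the binary merging of tokens used in \cite{CMNPS11}.

Fix an integer $h\geq7$. Each agent remembers its \emph{sign}, which is $+1$ for input $A$ and $-1$ for input $B$, and has the following variables.
\begin{itemize}
\item A token of level $0$, which may later be lost, and the largest level $a$ that it has heard of.
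\item A counter $g$, initially $1$ and \emph{active}, and the largest counter value $\ell$ that it has heard of.
\item A clock $d$, an exponent $i$, a value $j\in\{-6,\dots,6\}$, and flags $\fneg$ and $\ferr$. Initially, and after each \emph{reset}, $d=i=0$, $j$ is the sign, and the flags are clear. The agent's \emph{phase} is $\lfloor d/\ell^2\rfloor$.
\item A state of the following \emph{backup} protocol \cite{DEGSSU21}. Each agent starts with its sign as a vote. Opposite votes turn into two tie votes. A tie vote is deleted when it meets a signed vote. An agent with a vote outputs $0$ if the vote is negative and $1$ otherwise. An agent without a vote copies the output of any partner that has one.
\end{itemize}
If $\ferr$ is set or $5\ell<a+4$, the agent gives the output of the backup. Otherwise it outputs $0$ if $\fneg$ is set and $1$ if not. Protocol \ref{prot:maj} describes an interaction.

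\begin{algorithm}[ht]
\caption{Majority}\label{prot:maj}
\begin{algorithmic}[1]
\STATE Execute one step of the backup.
\STATE If both agents hold tokens of the same level, raise the initiator's token by one level and delete the responder's. Both set $a$ to the maximum of their $a$ values and token levels.
\STATE Each active agent with $g^h\leq2^a$ increments $g$ if it is the initiator, and becomes inactive otherwise.
\STATE Both set $\ell$ to the maximum of their $\ell$ and $g$ values. An agent whose $\ell$ has grown is reset.
\STATE Both set $d$ to the larger of their clocks plus $1$, capped at $5\ell^3$.
\STATE Each agent sets $(i,j)\leftarrow(i+1,2j)$ as long as $i$ is below its phase and $|j|\leq3$. If $i$ is then still below its phase and $j<0$, it sets $\fneg$.
\STATE If the exponents are equal and the values differ by at least $2$, replace the values by the floor and the ceiling of their mean.
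\STATE Share $\fneg$. An agent with $\fneg$ set and $j\geq0$ sets $\ferr$. Share $\ferr$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:majcorrect}
Protocol \ref{prot:maj} has $S(n)=O(n^{7/h})$ and stably computes majority. From every reachable configuration it stabilizes in expected time $O(n^3)$.
\end{lemma}
\begin{proof}
The sum of $2^{\text{level}}$ over all tokens is $n$. So $2^a\leq n$ and $g,\ell\leq n^{1/h}+1$ in every execution. Multiplying the ranges of the variables gives $O(n^{6/h}\log^2n)$ states.

Apart from $j$ and the backup, the variables of an agent change $O(n^{4/h})$ times in total. A reset or a doubling increases $\sum j^2$ by $O(1)$, and averaging decreases it. So only $O(n^2)$ steps change anything outside the backup. In the backup, votes change $O(n)$ times, and after that outputs change $O(n)$ times. Any possible change occurs within expected time $n$. Hence, in expected time $O(n^3)$, we reach a configuration that no interaction changes.

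In this configuration the backup is correct. All token levels are distinct, so $a=\lfloor\log n\rfloor$ everywhere. All agents have the same $\ell$, the same flags, and phase $5\ell$. Since its last reset, or the start, each agent has averaged only with agents having this $\ell$. Therefore
\begin{equation}\label{eq:sum}
\sum_{\text{agents}}j\,2^{-i}=x(A)-x(B).
\end{equation}
Suppose that the output is not taken from the backup, so that $2^{5\ell}\geq2^{a+4}>8n$. If $\fneg$ is set, then all values are negative, since $\ferr$ is clear, and $x(A)<x(B)$. If $\fneg$ is clear, then by line 6 every agent with $j<0$ has $i=5\ell$. So $x(A)-x(B)\geq-6n2^{-5\ell}>-1$. In both cases the output is correct.
\qed
\end{proof}

\begin{lemma}\label{lem:majfast}
Protocol \ref{prot:maj} stabilizes in polylogarithmic time with probability $1-O(n^{-4})$.
\end{lemma}
\begin{proof}
All probabilistic claims below hold with probability $1-O(n^{-4})$.

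\smallskip\noindent\emph{The estimate.} Let $r=\lceil h\log(5\log n)\rceil$. Until level $r$ appears, some level holds at least $n/(r2^r)$ tokens, so each step merges two tokens with probability at least $1/(2r^24^r)$. Fewer than $n$ merges are possible. By a Chernoff bound and an epidemic, all agents have $a\geq r$ within polylogarithmic time.

Each increment of $g$ is the success of a fair coin, so no counter exceeds $5\log n$. Once $a\geq r$, the condition in line 3 therefore always holds, and all agents become inactive within further time $O(\log n)$. The largest counter value $\ell$ is then final in every continuation.

We claim that $\ell>k:=(\log n)/4$. The sum of $2^g$ over the active agents is a martingale that starts at $2n$. As long as no counter exceeds $k$, at most $nk$ steps use a coin in line 3, and each changes the sum by at most $n^{1/4}$. By Azuma's inequality, the sum reaches $0$ during this period with probability at most $\exp(-2\sqrt n/k)$. Thus $\ell=\Theta(\log n)$, and $5\ell\geq a+4$ holds forever.

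\smallskip\noindent\emph{Averaging.} Let $t^*=\lceil c\ln n\rceil$ for a large constant $c$. Suppose that all agents have the same $\ell$ and $i$, and that no reset or doubling occurs for time $t^*$. Let $\mu$ be the mean value. Since all values lie in $[-6,6]$, at least $n/13$ agents have $j\leq\lceil\mu\rceil$. The potential $\sum\max(j-\lceil\mu\rceil-1,0)$ never increases, and it drops whenever an agent that contributes to it meets one of these. So its expectation shrinks by a factor $1-\Omega(1/n)$ per step. The same argument applies from below. After time $t^*$, all values therefore lie in $[\lfloor\mu\rfloor-1,\lceil\mu\rceil+1]$, and they differ by at most $3$.

For large $c$, a union bound lets us assume this for every window that starts within the first $n^2$ steps. We may likewise assume that all epidemics complete within time $t^*$ and, by Lemma \ref{lem:chain}, that no window of time $2t^*$ contains a chain of length $44t^*$.

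\smallskip\noindent\emph{The phases.} Consider the agents with the final $\ell$. Passing from the first entry into one phase to the first entry into the next requires a chain of length at least $\ell^2-1>44t^*$, and so takes time more than $2t^*$. All clocks reach $5\ell^3$ within time $O(\ell^3t^*)$.

Suppose that $p=0$, or that all agents have $i=p-1$ and $|j|\leq3$ just before phase $p$ is first entered. In the latter case, agents still in phase $p-1$ average only with each other, so each doubles on entering phase $p$. In both cases, within time $t^*$ all agents have the final $\ell$ and $i=p$. Within another $t^*$ their values differ by at most $3$. By induction on $p$, one of the following occurs.
\begin{itemize}
\item All agents reach $i=5\ell$ with clear flags. Then no flag can ever be set.
\item Just before some phase is first entered, the flags are clear, the values differ by at most $3$, and some $|j|\geq4$. Then all values are positive or all are negative, and doubling and averaging preserve this forever. If they are positive, no flag can ever be set. If they are negative, $\ferr$ can never be set. Moreover, on entering phase $5\ell$ each agent either reaches $i=5\ell$ or sets $\fneg$. Not all can reach $i=5\ell$, as (\ref{eq:sum}) would then put an integer in $(-1,0)$. So $\fneg$ is set and spreads to everyone.
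\end{itemize}
In each case the configuration is stable after polylogarithmic time.
\qed
\end{proof}

By Lemmata \ref{lem:majcorrect} and \ref{lem:majfast}, the expected stabilization time is polylogarithmic. Choosing $h\geq7/\varepsilon$ and recalling Theorems \ref{the:exact} and \ref{the:majlow}, we obtain the following.

\begin{theorem}[Threshold Theorem]\label{the:threshold}
$\FAST(f)=\CUT$ whenever $1\leq f(n)\leq n^{o(1)}$, whereas $\CUT\subsetneq\FAST(n^\varepsilon)$ for every $\varepsilon>0$. In particular, the worst-case memory needed for uniform majority in polylogarithmic time is $\Theta(\log n)$ bits per agent.
\end{theorem}

\section{Conclusions - Future Research Directions}\label{sec:conc}

We characterized the predicates that uniform protocols with $n^{o(1)}$ reachable states stably compute in polylogarithmic time. Without a time bound, growing memory starts to help at $\Theta(\log\log n)$ bits \cite{CMNPS11}. With a polylogarithmic time bound, it starts to help only at $\Theta(\log n)$ bits. Every fast majority protocol with polylogarithmically many states must therefore either receive advice about $n$ or exceed its state bound in some executions.

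Several questions are left open. What exactly is $\FAST(n^\varepsilon)$? Does the characterization survive the addition of an initial leader? Does uniform majority with $O(\log n)$ reachable states require time $n^{\Omega(1)}$, rather than the $\exp(\Omega((\ln n)^{1/3}))$ proved here? Finally, Theorem \ref{the:small} says nothing once $s\geq n$, and we do not know whether irrevocable leader election without error can be fast with polynomially many states.

\end{document}
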